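# The VC Dimension of Fréchet Balls from Curves to Surfaces and Solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For polygonal curves, Fréchet balls have a VC dimension that is near-linear in the complexity $k$ of the center and logarithmic in the complexity $m$ of the curves in the ground set. We determine the order of growth, logarithmic, polynomial or unbounded, for piecewise linear shapes of every intrinsic dimension. For surfaces, the VC dimension is polynomial in $k$ and $m$, and it is $\Omega(km)$ already in $\mathbb R^3$. For solids, and in all higher intrinsic dimensions, it is infinite, already in $\mathbb R^3$ and for constant $k$ and $m$. Under the Hausdorff distance it stays logarithmic in $m$ in every fixed intrinsic dimension. Thus samples of bounded size suffice for range counting and classification with Fréchet balls exactly when the intrinsic dimension is at most two.

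## 1 Introduction

A range space is a ground set together with a family of subsets, called ranges. Its VC dimension [24] decides whether a random sample of bounded size represents all ranges at once, and how large the sample must be. We consider ground sets of geometric shapes, where a range consists of all shapes within some distance of a center shape.

Driemel, Nusser, Phillips and Psarros [8] began the study of these range spaces for polygonal curves. For centers of complexity $k$ and curves of complexity $m$ in $\mathbb R^d$, they proved the bound $O(d^2k^2\log(dkm))$ under the Fréchet and Hausdorff distances. Later work improved this to $O(dk\log(km))$, and extended the Hausdorff bound to polygonal regions in the plane [5, 7]. All these proofs find a short list of algebraic predicates that determines whether the distance is at most $r$.

The Fréchet distance is also defined for surfaces and solids, where it is much less understood. For triangulated surfaces it is NP-hard [11]. Alt and Buchin [2] showed that it is upper semi-computable, and Nayyeri and Xu [17] and Neumann [19] showed that it can be approximated. The work closest to ours is by Nayyeri and Xu [18]. They proved that the exact problem is decidable, by a reduction to the existential theory of the reals, and that it is in PSPACE if one surface is a triangle. Real-valued surfaces are treated in [6]. To our knowledge, the VC dimension of Fréchet balls has not been studied beyond curves.

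We show that curves, surfaces and solids behave in three different ways. Section 9 describes the consequences for sampling and for algorithms.

## 2 Definitions

### 2.1 Distance measures

A *$p$-shape* in $\mathbb R^d$ is a map $f:S\to\mathbb R^d$, where $S$ is a finite simplicial complex homeomorphic to $[0,1]^p$ and $f$ is affine on every simplex. Its *complexity* is the number of $p$-simplices. For $p=1,2,3$ we speak of curves, surfaces and solids. Norms are Euclidean, and PL means piecewise linear.

The Hausdorff distance $\mathrm d_H(f,g)$ is the Hausdorff distance between the images. The Fréchet distance of $f:S\to\mathbb R^d$ and $g:T\to\mathbb R^d$ is
$$\mathrm d_F(f,g)=\inf_h\ \max_{x\in S}\|f(x)-g(h(x))\|,$$
where $h$ ranges over all homeomorphisms $S\to T$. We call the maximum the *error* of $h$. Our proofs apply equally if $h$ must preserve orientation, as in [2].

### 2.2 Range spaces

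Let $\mathbb X^d_{p,m}$ be the set of $p$-shapes in $\mathbb R^d$ of complexity at most $m$. For $\mathrm d\in\{\mathrm d_H,\mathrm d_F\}$, let $\mathcal R_{\mathrm d,k}$ consist of the balls $\{f\in\mathbb X^d_{p,m}:\mathrm d(f,g)\le r\}$ with $g\in\mathbb X^d_{p,k}$ and $r>0$. A set is *shattered* if each of its subsets is cut out by a range. The *VC dimension* is the supremum of the sizes of finite shattered sets. We write $n=k+m$. Hidden constants may depend on $p$.

## 3 Our Results

| | Hausdorff | Fréchet, upper bound | Fréchet, lower bound |
|---|---|---|---|
| curves | $O(dk\log n)$ [5] | $O(dk\log n)$ [5, 7] | $\Omega(\max(k,\log m))$, $d\ge2$ [8] |
| surfaces | $O(dk\log n)$ (Thm. 2) | $O(dk\,n^8\log n)$ (Thm. 9) | $\Omega(km)$, $d\ge3$ (Thm. 12) |
| $p\ge3$ | $O(dk\log n)$ (Thm. 2) | none | $\infty$, $d\ge3$ (Thm. 13) |

*Table 1. The VC dimension of $(\mathbb X^d_{p,m},\mathcal R_{\mathrm d,k})$. The new lower bounds hold once $k$ and $m$ exceed a constant.*

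Three points deserve emphasis.

1. Two graphs drawn in a disk can be forced to cross exponentially often [15]. The VC dimension for surfaces is nevertheless polynomial.
2. The logarithmic dependence on $m$ is special to curves. For surfaces the dependence is at least linear, even for centers of constant complexity.
3. A solid of constant complexity is given by constantly many real numbers. Even so, balls of a single radius around such solids shatter arbitrarily large sets.

We do not determine the exponent of the polynomial for surfaces.

## 4 Our Approach

As in [17, 18], we describe a homeomorphism of surfaces by how the edges of one triangulation cross those of the other. After adding auxiliary chords, only the positions of vertices and crossings matter. A surgery that Schaefer and Štefankovič [22] used for string graphs bounds the number of crossings by an exponential. We then show that only polynomially many crossings are *extreme*, and that the others follow by convexity. This gives predicates of polynomial size.

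The lower bounds use two families of sheets that must cross in a grid. The order of the crossings along a sheet transmits inequalities between real numbers. For surfaces these inequalities compute a binary expansion. For solids they can run around one cell of the grid any number of times, which lets four sheets test divisibility.

## 5 Basic Idea: The Hausdorff Distance

Both upper bounds use the following form of a standard argument [12].

**Lemma 1.** Suppose that for each pair of complexes $S,T$, the truth of $\mathrm d(f,g)\le r$ is determined by the signs of at most $P$ polynomials of degree at most $\Delta$ in $r$ and the vertex coordinates. Then the VC dimension is $O(dk\log(2kP\Delta))$.

*Proof.* There are $k^{O(k)}$ choices for $T$, and then a ball has $q=O(dk)$ real parameters. A set of $t\ge q$ shapes gives $tP$ polynomials in these parameters, which realize at most $O(\Delta tP/q)^q$ sign vectors [20]. If the set is shattered, then $2^t\le k^{O(k)}O(\Delta tP/q)^q$, and the bound follows. ∎

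Squared distances between points of the two shapes can be written using barycentric coordinates and the inner products of the vertex images. We call these inner products the *Gram entries*. Their number does not depend on $d$.

**Theorem 2.** For fixed $p$, the VC dimension of $(\mathbb X^d_{p,m},\mathcal R_{\mathrm d_H,k})$ is $O(dk\log n)$.

*Proof.* Fix a $p$-simplex $\sigma$ of $S$. For each $p$-simplex $\tau$ of $T$, the set $C_\tau$ of points $x\in\sigma$ with $f(x)$ within distance $r$ of $g(\tau)$ is compact and convex. We must decide whether these sets cover $\sigma$, and likewise with $S$ and $T$ exchanged.

They cover $\sigma$ if and only if $U_F=F\cap\bigcup_\tau C_\tau$ is nonempty and contractible for every face $F$ of $\sigma$. Indeed, if $U_F$ contains $\partial F$ and misses a point of $F$, it retracts onto the sphere $\partial F$. So the claim follows by induction on the dimension of $F$.

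By the nerve theorem and Helly's theorem, the homotopy type of $U_F$ is determined by which families of at most $p+1$ sets $C_\tau$ have a common point in $F$. There are $n^{O(1)}$ such predicates. Each is a formula of constant size in $r$ and $O(1)$ Gram entries. By quantifier elimination it is determined by the signs of $O(1)$ polynomials of constant degree. Apply Lemma 1. ∎

## 6 Preliminaries

### 6.1 Known results

**Theorem 3** ([3]). A formula with $a$ existentially quantified real variables, $q$ free variables and $s$ polynomials of degree at most $3$ is equivalent to a quantifier-free formula in $(3s)^{O(aq)}$ polynomials of degree $2^{O(a)}$.

**Theorem 4** (Floater [10], extending Tutte [23]). Consider a triangulated polygon in which no interior edge joins two boundary vertices, and a map into the plane that is affine on each triangle. Suppose it sends the boundary homeomorphically onto the boundary of a convex polygon. Suppose it sends each interior vertex to a convex combination, with positive weights, of the images of all its neighbors. Then it is a homeomorphism onto the convex polygon.

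We also use PL approximation of homeomorphisms of disks, general position, and the PL Schoenflies theorem.

### 6.2 Alignments

Let $S$ and $T$ be triangulated disks. Choose one side of each triangle as its base. A *chord* is the intersection of a triangle with a line that is parallel to its base and meets its interior.

A *slicing* of $S$ is a graph formed by the edges of $S$ and finitely many chords. Its vertices are the vertices of $S$, the ends of the chords, and possibly further subdivision points. Its faces, called *cells*, are convex polygons.

Let $G,G'$ be slicings of $S,T$, and let $h:S\to T$ be a PL homeomorphism. We call $G$ the *red* graph and $h^{-1}(G')$ the *blue* graph. An *anchor* is a vertex of both. The triple $(G,G',h)$ is an *alignment* if the following hold.

- All vertices of $S$, all preimages of vertices of $T$, and all red or blue vertices on $\partial S$ are anchors.
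- Off $\partial S$, the two graphs meet only in anchors and in finitely many transversal *crossings* of the interiors of two edges.

The *cost* of an alignment is the maximum of $\|f(x)-g(h(x))\|$ over its anchors and crossings.

## 7 The Fréchet Distance of Surfaces

### 7.1 Anchors and crossings suffice

**Lemma 5.** Every alignment has cost at least $\mathrm d_F(f,g)$. If $\mathrm d_F(f,g)<r$, then some alignment with $O(n)$ red and blue edges has cost less than $r$.

*Proof.* For the second claim, take a PL homeomorphism $h$ of error less than $r$. Let $P$ consist of the vertices of $S$ and the preimages of the vertices of $T$. Draw a chord through every point of $P$ or $h(P)$ that is interior to a triangle. Add to $P$ the chord ends on $\partial S$ and the preimages of the chord ends on $\partial T$. Make $P$ and $h(P)$ vertices of the slicings, and perturb $h$ into general position, keeping it fixed on $P\cup\partial S$.

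For the first claim, take a triangulation $D$ of $S$ that contains both graphs and their vertices, and on whose triangles $h$ is affine. After a barycentric subdivision, no edge inside a red or blue cell joins two boundary vertices of that cell. Call anchors and crossings *pinned*. Give every other vertex $v$ of $D$ convex weights $\lambda_{vw}$ on its neighbors, as follows.

- If $v$ is on the red graph, it lies in the relative interior of an edge of $S$, or otherwise of a chord. Use the weights that express $v$ through its two neighbors on that segment.
- If $v$ is only on the blue graph, do the same with $h(v)$ in $T$.
- Otherwise use uniform weights.

The random walk with these weights reaches a pinned vertex with probability one. Indeed, it reaches one of the graphs, it can follow a chord to its end, and it can follow an edge of $S$ or $T$ to an anchor.

We define maps $\alpha:D\to S$ and $\beta:D\to T$, affine on triangles. On the red graph, $\alpha$ is the identity. On the blue graph, $\beta=h$, except that $\beta$ maps each red boundary edge affinely onto its image under $h$. At vertices inside a red cell we require $\alpha(v)=\sum_w\lambda_{vw}\alpha(w)$. At vertices inside a blue cell we require the same of $\beta$. Pinned vertices lie on both graphs, so the walk leaves the interior of every cell. Hence these linear systems are nonsingular, and their solutions lie in the corresponding convex cells.

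Both $f\circ\alpha$ and $g\circ\beta$ satisfy the averaging equation at every unpinned vertex. Inside the cells of the respective graph this holds by definition, and on that graph it holds by the choice of weights. So $f(\alpha(v))-g(\beta(v))$ is always a convex combination of its values at pinned vertices. Its norm is therefore at most the cost.

Finally, in each linear system replace the weights by $(1-\varepsilon)\lambda$ plus $\varepsilon$ times the uniform weights. By Theorem 4, applied to each cell, the solutions $\alpha_\varepsilon,\beta_\varepsilon$ are homeomorphisms. They converge to $\alpha,\beta$. Since $f\circ\alpha_\varepsilon-g\circ\beta_\varepsilon$ is affine on each triangle of $D$, the error of $\beta_\varepsilon\circ\alpha_\varepsilon^{-1}$ tends to at most the cost. ∎

### 7.2 Few crossings are extreme

The *word* of a red edge lists the blue edges that cross it, in order. An *even factor* is a nonempty contiguous subword in which every letter occurs an even number of times. The next proof adapts the surgery of [22].

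**Lemma 6.** Every alignment can be changed, keeping its slicings and not increasing its cost, so that no word has an even factor.

*Proof.* Suppose the word of a red edge $a$ has an even factor. Place a thin box beside the corresponding part of $a$, disjoint from the red graph. The blue graph meets the box in parallel strands, one for each letter of the factor.

Along each blue edge, pair its first strand with its second, its third with its fourth, and so on. The two strands of a pair are joined by a blue arc outside the box. Call the ends of this arc *inner*, and the other two ends of the strands *outer*. The arcs are disjoint, so the pairs of inner ends do not interleave around the box. The reflection that exchanges the two ends of every strand shows that the pairs of outer ends do not interleave either. We can therefore join the pairs of outer ends by disjoint arcs inside the box. Use these arcs to replace the parts of the blue edges between the outer ends.

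This gives a new embedding of $G'$, which agrees with $h^{-1}$ outside the replaced parts. It is unchanged on the boundary and near all vertices. As $G'$ is connected, its faces are bounded by the same cycles as before, so the embedding extends to a PL homeomorphism $T\to S$.

No crossing is created, and all surviving anchors and crossings keep their images. A strand whose inner end faces $a$ loses its crossing with $a$. For one of the two sides of $a$ on which the box can be placed, there is such a strand. So the number of crossings drops, and we repeat. ∎

For a red edge $a$ and a blue edge $b$, view their crossings as points of the rectangle $a\times b$. A crossing is *extreme* if one of the four open quadrants around it contains no crossing of $a$ and $b$. These are the corners of the unicorn arcs of [13]. We count them with Rauzy induction [21]; related uses of it appear in [1, 9].

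**Lemma 7.** Let $M$ be the number of blue edges. If the word of $a$ has no even factor, then $a$ has $O(M^4)$ extreme crossings with each blue edge $b$.

*Proof.* Direct $a$ and $b$. Call a crossing of $a$ and $b$ a *record* if no other one precedes it on both edges. Every extreme crossing is a record for one of the four choices of directions, so it suffices to count records.

Number all crossings on $a$, with any blue edge, by $1,\dots,N$. Distinct prefixes of the word have distinct vectors of letter parities, so $N<2^M$.

*Bands.* Crossing $i$ has two *ports* $(i,+)$ and $(i,-)$, one on each side of $a$. Fix a bound $y\le N$. From a port numbered at most $y$, follow the blue edge to the next crossing numbered at most $y$. This pairs the port with another one, unless the edge ends first. In that case the port is *terminal*.

A *block* is a set of consecutive ports on one side. A *band* is either a single terminal port, or two disjoint blocks paired with each other. The pairing must be a translation if the blocks are on opposite sides, and a reflection if they are on the same side. The *width* of a band is the size of one block.

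For $y=N$, the ports can be partitioned into $B\le6M+1$ bands. To see this, regard $S$ as part of a sphere, and slit the sphere along a subarc of $a$ that contains all crossings. We obtain a disk in which paired ports are joined by disjoint arcs. The regions between these arcs form a tree. Call a region special if it contains a terminal port or an end of the slit. At most $2M+2$ regions are special.

A nonspecial leaf would join two consecutive ports on one side, which gives an even factor of length two. So all leaves are special, and at most $2M$ regions have degree three or more. The tree thus splits into at most $4M+1$ paths whose inner nodes are nonspecial and have degree two. Each path is a band, and there are at most $2M$ terminal ports.

*Steps.* We now decrease $y$. The *top* blocks, which contain $(y,+)$ and $(y,-)$, belong to different bands. Otherwise these two ports would be paired, and the blue edge would be a closed curve. Call the wider band the *winner* and the other the *loser*. In a tie, let a terminal band lose if there is one.

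Let $\ell$ be the width of the loser. A *step* deletes the crossings in $J=\{y-\ell+1,\dots,y\}$. The ports of $J$ lie in the two top blocks, so no two of them are paired. The new pairing is obtained by concatenating the loser with part of the winner. The winner's width drops by $\ell$. The loser keeps its width, and its top block is replaced by a part of the winner's other block. A band of width zero disappears. If both bands are terminal, both disappear.

Each $J$ contains at most one record. Indeed, after $b$ passes through $J$, its next crossing numbered at most $y$ lies below $J$. So no later crossing of $b$ in $J$ is a record. It remains to count the steps until $y=0$.

*Runs.* A *run* is a maximal sequence of consecutive steps with the same winner. We claim that a run has at most $2B$ steps. At its start, let the winner have width $w$, top block $X$ on side $+$, and other block $X'$. Throughout the run, the top position lies in $X$. Each step deletes a block on side $-$ and creates one inside $X'$.

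If $X'$ is on side $+$, the created blocks are not on side $-$. Otherwise $X'$ is $X$ shifted down by some $c>0$. If $w\ge c$, then the letters at positions $y-2c+1,\dots,y$ form a square, which is an even factor. So $w<c$, and $X'$ lies entirely below $X$. In both cases no created block is deleted during the run. This proves the claim.

Call a run *good* if its winner ends with at most half its initial width, and *bad* otherwise. Widths never increase, so there are at most $BM$ good runs.

The winner of a bad run is still on top afterwards, so it is the first loser of the next run. If that run is also bad, its winner keeps more width than it loses. It therefore ends wider than the previous winner. So the winners of consecutive bad runs are distinct, and there are at most $B$ such runs in a row. In total there are $O(B^2M)$ runs and $O(B^3M)=O(M^4)$ steps. ∎

### 7.3 Fréchet distance predicates

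To an alignment we associate a *system* of constraints. For each vertex $v$ of $G$, it has an unknown point $x_v$ in the smallest simplex of $S$ containing $v$. Likewise it has an unknown $y_w$ for each vertex $w$ of $G'$. There are two kinds of constraints.

- *Order constraints.* All barycentric coordinates are nonnegative. For two vertices in a common triangle and each barycentric coordinate of that triangle, we keep every weak inequality between their coordinates that holds in the alignment.
- *Distance constraints.* We require $\|f(x_v)-g(y_w)\|\le r$ whenever $w=h(v)$, and whenever $v$ and $w$ are endpoints of two edges that cross.

All constraints are convex. The set of alignments depends only on $S$ and $T$.

**Lemma 8.** There is an $N=O(n^6)$ such that $\mathrm d_F(f,g)\le r$ if and only if the system of some alignment with at most $N$ vertices is feasible.

*Proof.* Suppose a system is feasible. Move a solution by an $\varepsilon$-fraction towards the original vertex positions. All original equalities and strict inequalities between the compared coordinates now hold, and each point is interior to its simplex. So the new positions define slicings with the same combinatorial structure.

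Cell by cell, we obtain PL homeomorphisms from the old slicings to the new ones. Composing $h$ with them gives an alignment with the same anchors and the same pairs of crossing edges. A point of a product of two edges is a convex combination of its four corners. So the cost is at most $r+O(\varepsilon)$, and Lemma 5 gives $\mathrm d_F(f,g)\le r$.

Conversely, let $\mathrm d_F(f,g)\le r<r'$. Lemmas 5–7 give an alignment of cost less than $r'$ with $O(n)$ edges and $O(n^2\cdot n^4)$ extreme crossings. Turn all extreme crossings into anchors by subdividing both edges.

Consider a remaining crossing $c$ of the original edges $a$ and $b$, lying on the new edges $a'\subseteq a$ and $b'\subseteq b$. Each open quadrant around $c$ contains a crossing of $a$ and $b$, and hence an extreme one. These four extreme crossings have no coordinate in the interior of $a'$ or $b'$. So for every point of $a'\times b'$, each closed quadrant around it contains one of the four. The point therefore lies in their convex hull.

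The function $\|f(x)-g(y)\|$ is convex on $a\times b$, so it is at most $r'$ on $a'\times b'$. Thus the system is feasible for $r'$. There are finitely many systems with at most $N$ vertices, and their domains are compact. Letting $r'\to r$ completes the proof. ∎

### 7.4 VC dimension bound

**Theorem 9.** The VC dimension of $(\mathbb X^d_{2,m},\mathcal R_{\mathrm d_F,k})$ is $O(dk\,n^8\log n)$.

*Proof.* Fix $S$ and $T$. A system in Lemma 8 has $O(N)$ real unknowns. By Helly's theorem, its feasibility is determined by that of its subsystems with $O(N)$ constraints. A subsystem is specified by the simplices of the unknown points and a list of constraints. So there are $2^{O(N\log n)}$ subsystems in total.

Feasibility of a subsystem is an existential formula of degree at most three, whose free variables are $r$ and the $O(n^2)$ Gram entries. By Theorem 3, all these formulas are determined by the signs of $2^{O(n^2N\log n)}$ polynomials of degree $2^{O(N)}$. Apply Lemma 1. ∎

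## 8 Lower Bounds

### 8.1 Grids of sheets

Let $W$ be a box of dimension $p-2$, which is a point if $p=2$. Take PL maps $\gamma_1,\dots,\gamma_I$ and $\rho_1,\dots,\rho_J$ from $[0,1]\times W$ to $\mathbb R^3$, and points $z,o\in\mathbb R^3$. On the boxes $[1,2I+1]\times[0,1]\times W$ and $[0,1]\times[1,2J+1]\times W$ define
$$f(u,s,w)=(1-\mu)\gamma_i(s,w)+\mu z\qquad\text{for }\mu=|u-2i|\le1,$$
$$g(t,v,w)=(1-\mu)\rho_j(t,w)+\mu o\qquad\text{for }\mu=|v-2j|\le1.$$

Each box has a *left* and a *right* facet, where its first coordinate is extreme, and a *bottom* and a *top* facet, where its second coordinate is extreme. Attach a pyramid to each of these facets to obtain $S$ and $T$. Map the four apexes to chosen points, the same for $f$ and $g$, and extend linearly along the rays of the pyramids.

These maps are not PL, but they are at Fréchet distance zero from PL maps. To see this, rescale $(s,w)$ to $x\in[0,1]^{p-1}$ and replace $\gamma_i(x)$ in the formula by $\gamma_i(\min(x/(1-\mu),1))$, taken coordinatewise. The result is PL. Composed with the homeomorphisms $x\mapsto(1-\mu)x+\mu x^N$, it converges uniformly to $f$ as $N\to\infty$. These homeomorphisms preserve facets, so they extend to the pyramids.

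For $p=2$, the resulting complexity is linear in the total number of edges of the $\gamma_i$. For any fixed $p$, it is bounded if the total number of affine pieces is. The same holds for $g$. We may therefore work with $f$ and $g$ directly.

The *red sheet* $R_i$ is the set $\{u=2i\}$ together with the cones over its sides in the bottom and top pyramids. A point on such a cone inherits the coordinates $(s,w)$ of its *base point*; other points are their own base points. Fixing $w$ gives a *red line* from the bottom apex to the top apex. The *blue sheets* $B_j$ and *blue lines* are defined in the same way from $\{v=2j\}$, and run from the left apex to the right apex.

We impose three conditions for a radius $r$.

- **(G1)** The point $o$ is within distance $r$ of $z$ and of all values of the $\gamma_i$. The point $z$ is within distance $r$ of all values of the $\rho_j$.
- **(G2)** The image of each apex is farther than $2r$ from all values of $f$ and $g$ on the boxes and on the other three pyramids.
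- **(G3)** If points of a red and a blue sheet have images at distance less than $1.1r$, then the images of their base points are at most as far apart.

Call a homeomorphism of $W$ *monotone* if it acts only on the first coordinate, and increasingly.

**Lemma 10.** Suppose there are continuous functions $s_{ij},t_{ij}:W\to[0,1]$ and monotone homeomorphisms $\varphi_{ij}$ such that $s_{ij}\le s_{i,j+1}$, $t_{ij}\le t_{i+1,j}$, and
$$\|\gamma_i(s_{ij}(w),w)-\rho_j(t_{ij}(w'),w')\|\le r\qquad\text{for all }w\text{ and }w'=\varphi_{ij}(w).$$
Then $\mathrm d_F(f,g)\le r$.

*Proof.* Take continuous partitions of unity $a_i(u)$ and $b_j(v)$, with $a_i=1$ for $|u-2i|\le1-\varepsilon$ and $b_j=1$ for $|v-2j|\le1-\varepsilon$. Let $\sigma_i(v,w)$ equal $s_{ij}(w)$ for $|v-2j|\le1-\varepsilon$. Let it equal $0$ at $v=1$ and $1$ at $v=2J+1$, and interpolate linearly in $v$. Define $\tau_j(u,w)$ from the $t_{ij}$ in the same way. Put $w'=\sum a_i(u)b_j(v)\varphi_{ij}(w)$ and
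$$\alpha(u,v,w)=\Big(u,\sum_i a_i(u)\sigma_i(v,w),w\Big),\qquad\beta(u,v,w)=\Big(\sum_j b_j(v)\tau_j(u,w'),v,w'\Big).$$

If $|u-2i|$ and $|v-2j|$ are at most $1-\varepsilon$, then $f\circ\alpha-g\circ\beta$ is a convex combination of $\gamma_i-\rho_j$, $\gamma_i-o$, $z-\rho_j$ and $z-o$. All four have norm at most $r$. Elsewhere, $f\circ\alpha$ is within $O(\varepsilon)$ of $z$, or $g\circ\beta$ is within $O(\varepsilon)$ of $o$. There (G1) bounds the difference by $r+O(\varepsilon)$.

The two sums are nondecreasing in $v$ and $u$, respectively. Mixing each with a tiny multiple of the increasing affine map onto $[0,1]$ makes $\alpha$ and $\beta$ homeomorphisms that preserve facets. Extending $\beta\circ\alpha^{-1}$ along the rays of the pyramids does not increase its error. ∎

For a homeomorphism $h$, a *meeting* of $R_i$ and $B_j$ is a point $x\in R_i$ with $h(x)\in B_j$.

**Lemma 11.** Let $h$ have error $r'<1.1r$.

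1. At a meeting with red coordinates $(s,w)$ and blue coordinates $(t,w')$, we have $\|\gamma_i(s,w)-\rho_j(t,w')\|\le r'$.
2. Every red line meets all blue sheets. Its first meetings with $B_1,\dots,B_J$ occur in this order, and so do its last meetings. The same holds with the colors exchanged.
3. If $p=2$, the $t$-coordinate of the first meeting of $R_i$ with $B_j$ is nondecreasing in $i$.

*Proof.* By (G2), both $h$ and $h^{-1}$ map each apex into the corresponding pyramid, off its base. In particular no apex takes part in a meeting, and (G3) gives the first claim.

The coordinate $v$ extends continuously to $T$ minus its left and right apexes, constant along the rays of the pyramids. The image of a red line avoids these two apexes and runs from $v=1$ to $v=2J+1$. The intermediate value theorem gives the second claim.

For $p=2$, consider the images of the red lines up to their first meetings with $B_j$. They lie in the disk below $B_j$, and are disjoint except for their common start on the boundary. So they arrive on $B_j$ in the order in which they leave the start. This order is from left to right, since $h$ maps the left apex into the left pyramid. ∎

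### 8.2 Surfaces

**Theorem 12.** For $d\ge3$ and $k,m$ above an absolute constant, the VC dimension of $(\mathbb X^d_{2,m},\mathcal R_{\mathrm d_F,k})$ is $\Omega(km)$.

*Proof.* We will choose finitely many curves $\gamma_i,\rho_j$ in the plane. Place the $\gamma_i$ at height $0$ and the $\rho_j$ at a large height $A$. Let $r=\sqrt{A^2+1}$, $o=(0,0,0)$ and $z=(0,0,A)$. Map the bottom and top apexes to $(\pm100A,0,-100A)$, and the left and right apexes to $(\pm100A,0,100A)$.

For large $A$, (G1) and (G2) hold. Moving a red point towards its apex, or a blue point towards its apex, changes their difference by a vector that has positive inner product with the difference of the base points. This gives (G3).

Lemmas 10 and 11 and compactness now give the following criterion.

> $\mathrm d_F(f,g)\le r$ if and only if there are parameters $t_{ij}$, nondecreasing in $i$, such that each $\gamma_i$ visits the unit disks centered at $\rho_1(t_{i1}),\dots,\rho_J(t_{iJ})$ in this order.

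Consecutive visits may take place at the same point.

*The centers.* Let $\kappa=\Theta(k)$ and $N=\Theta(m)$. A center is given by integers $\theta_1,\dots,\theta_\kappa\in[0,2^N-1]$. It has $4\kappa$ segments $\rho_{l,j}$, for $l\le\kappa$ and $j\le4$, in lexicographic order. With $\eta=1/(100\kappa)$ and a small $\delta>0$, they are
$$\rho_{l,j}(t)=c_{l,j}+(0,(-1)^j\delta t),\qquad c_{l,j}=(j/10-l\eta,\,0).$$
We rescale the parameter ranges to $[0,\theta_l]$ for $j=1$, to $[0,2^N-1-\theta_l]$ for $j=3$, and to $[0,2^N]$ for $j=2,4$. Fix a group $l$, and write $D_1,\dots,D_4$ for its disks and $t_1,\dots,t_4$ for their parameters.

*Tests.* Let $j\in\{1,3\}$ and $\varepsilon=1/(4N)$. Consider an inequality $\pm(t_{j+1}-t_j)\ge c$ with $|c|\le2^{N+1}$. For small $\delta$ there is a *test segment* with these properties, for all parameters in $[0,2^N]$:

- It starts in $D_{j+1}\setminus D_j$ and ends in $D_j\setminus D_{j+1}$.
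- It meets $D_j\cap D_{j+1}$ if the inequality holds.
- It misses $D_j\cap D_{j+1}$ if the inequality fails by more than $\varepsilon$.

To construct it, let $P$ be an intersection point of the unit circles around $c_{l,j}$ and $c_{l,j+1}$. Take the upper one for the sign $+$ and the lower one for the sign $-$. Its height is $\pm\lambda$ with $\lambda>0$. Give the point $P+\delta q$ the coordinates
$$\xi=\langle q,P-c_{l,j}\rangle/\lambda,\qquad \xi'=\langle q,P-c_{l,j+1}\rangle/\lambda.$$
Up to errors $O(\delta)$, it lies in $D_j$ if and only if $\xi\le\mp t_j$, and in $D_{j+1}$ if and only if $\xi'\le\pm t_{j+1}$. The segment $(\xi,\xi')=(-\sigma,\sigma+c-\varepsilon/2)$, with $\sigma$ running from $-2^{N+3}$ to $2^{N+3}$, has the three properties.

*Clauses.* A *clause* is the disjunction of such an inequality for $j=1$ and one for $j=3$. We represent it by the following curve, where each containment or avoidance holds for all parameter values.

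1. Start at $c_{l,1}+(1+\eta/2,0)$. This point is in all disks of earlier groups and outside $D_1$.
2. Avoiding $D_1$, go to the first test segment. Traverse it.
3. Avoiding $D_2$, visit a point of $D_3$ and continue to a point outside all disks.
4. Avoiding $D_3$, visit a point of $D_2$ and go to the second test segment. Traverse it.
5. Avoiding $D_4$, go to $c_{l,4}-(1+\eta/2,0)$. This point is in all disks of later groups.

The region swept by a disk is convex, so $O(1)$ edges suffice.

If either test segment meets the intersection of its two disks, the curve visits all disks in order. Suppose neither does. The curve first enters $D_1$ on the first test segment, after it has left $D_2$. It next enters $D_2$ in part 4. It next enters $D_3$ on the second test segment, after it has left $D_4$ for the last time. So it does not visit the disks in order.

*The shattered set.* For $l\le\kappa$ and $0\le b<N$, the surface $f_{l,b}$ has three clauses on group $l$ for each $i=0,\dots,N-1$, in this order:
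$$(t_2\ge t_1+2^i)\vee(t_4\ge t_3+2^i),\qquad(t_1\ge t_2)\vee\mathrm{false},\qquad\mathrm{false}\vee(t_3\ge t_4).$$
For $i=b$, the inequality $t_4\ge t_3+2^i$ is replaced by false. Here false stands for $t_{j+1}-t_j\ge2^{N+1}$. The surface has complexity $O(N)$. We claim that it lies in the ball if and only if bit $b$ of $\theta_l$ is $1$.

If the bit is $1$, start with all parameters zero. In stage $i$, raise $t_2$ and then $t_1$ by $2^i$ if bit $i$ of $\theta_l$ is $1$. Otherwise raise $t_4$ and then $t_3$. This satisfies all clauses within the parameter ranges.

Conversely, suppose the criterion holds. Let $E$ be the set of stages in which $t_2\ge t_1+2^i-\varepsilon$ holds for the first clause. Then $b\in E$. In stage $i$, the parameter $t_1$ grows by at least $2^i-2\varepsilon$ if $i\in E$, and $t_3$ does so otherwise. By integrality, $\sum_{i\in E}2^i\le\theta_l$ and $\sum_{i\notin E}2^i\le2^N-1-\theta_l$. So $E$ is the set of $1$-bits of $\theta_l$, which proves the claim.

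The $\kappa N$ surfaces $f_{l,b}$ are therefore shattered. ∎

### 8.3 Solids and higher dimensions

**Theorem 13.** For every $p\ge3$ there is a constant $c_p$ such that the VC dimension of $(\mathbb X^d_{p,m},\mathcal R_{\mathrm d_F,k})$ is infinite whenever $d\ge3$ and $k,m\ge c_p$.

*Proof.* Fix a finite index set. Choose a distinct prime $q_E$ for each of its subsets $E$, and put $\ell_i=\prod_{E\not\ni i}q_E$. Then $i\in E$ if and only if $q_E\nmid\ell_i$. We construct shapes $f_\ell$ and $g_q$ of bounded complexity, for these values of $\ell$ and $q$, and one radius $r$, such that
$$\mathrm d_F(f_\ell,g_q)\le r\iff q\nmid\ell.\tag{1}$$
This shatters the shapes $f_{\ell_i}$.

*Parameters.* Let $Q$ and $\ell^*$ be the largest values of $q$ and $\ell$. Put
$$L=10Q\ell^*,\qquad K=(100\ell^*)^2,\qquad\eta=1/(12\ell^*),\qquad\theta=q/2.$$
Let $W=[-3L,3L]\times[0,1]^{p-3}$, with first coordinate $\tau$. Nothing will depend on the other coordinates. Define two bumps by
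$$\psi(\tau)=\max(0,\ 1-4|\tau|,\ 1-4|\tau-\ell|).$$
Let $V=\psi$ on $[-L,L]$, let $V=-KQ^2$ for $|\tau|\ge L+1$, and interpolate linearly in between.

*The sheets.* Take a square of large side length $\Lambda$, with corners $C_1,\dots,C_4$ equal to $(c,0,0)$, $(0,c,0)$, $(-c,0,0)$, $(0,-c,0)$, where $c=\Lambda/\sqrt2$. With indices modulo $4$, put $u_l=(C_{l+1}-C_l)/\Lambda$ and
$$P_l(A,B,\tau)=C_l+\frac{A\,u_{l-1}-B\,u_l}{2\Lambda}+(0,0,\sqrt K\,\tau).$$
For bounded arguments,
$$\|P_{l+1}(A',B',\tau')-P_l(A,B,\tau)\|^2=\Lambda^2+B+A'+K(\tau'-\tau)^2+O(\Lambda^{-2}).\tag{2}$$

We place $\gamma_1,\rho_2,\gamma_2,\rho_1$ at $C_1,C_2,C_3,C_4$. This cyclic order defines the *successor* and *predecessor* of each sheet. A point of a red sheet has a *level* $x$ with $|x|\le10KQL$, and a point of a blue sheet has a level $y\in[0,2]$. The points are
$$\text{red: }\ P_l\big(-x+V(\tau),\ x+V(\tau),\ \tau\big),$$
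$$\text{blue: }\ P_l\big(-y-2K\theta\tau+K\theta^2,\ y+2K\theta\tau+K\theta^2,\ \tau\big).$$
The red sheets do not depend on $q$, and the blue sheets do not depend on $\ell$.

The level sweeps its range affinely on the middle third of $[0,1]$. It increases on $\gamma_1$ and $\rho_2$, and decreases on $\gamma_2$ and $\rho_1$. On the outer thirds the level is constant, and the point is translated by $\lambda C_l$, with $\lambda$ growing linearly from $0$ to $0.3$ towards the ends. For large $\Lambda$, these translations only increase distances between red and blue points.

Let $r^2=\Lambda^2+\eta$ and $z=o=0$. Map the bottom and top apexes to $(\pm10\Lambda,0,100\Lambda)$, and the left and right apexes to $(0,\pm10\Lambda,-100\Lambda)$. All values of the $\gamma_i$ and $\rho_j$ have norm at most $0.93\Lambda$, which gives (G1) and (G2).

For (G3), note that up to displacements $O(1)$, red and blue points have nonpositive inner product and norm at least $0.7\Lambda$. Points on the cones have norm at least $0.9\Lambda$. So if either point is on a cone, their distance is at least $1.14\Lambda-O(1)>1.1r$.

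Take $\Lambda$ so large that the error in (2) is at most $\eta$ in absolute value. Write $\tilde x=x-2K\theta\tau$. Consider a red point $(x,\tau)$, a point $(y',\tau')$ on the succeeding sheet, and a point $(y'',\tau'')$ on the preceding sheet. By (2), their squared distances from the red point exceed $\Lambda^2$ by
$$E_{\rm out}=\tilde x-y'+V(\tau)+K(\tau'-\tau-\theta)^2,\qquad E_{\rm in}=y''-\tilde x+V(\tau)+K(\tau-\tau''-\theta)^2,$$
up to an error of $\eta$. On the outer thirds the excess can only be larger.

*The case $q\nmid\ell$.* Let $\varphi$ be the increasing homeomorphism of $[-3L,3L]$ that equals $\tau+\theta$ on $[-2L,2L]$ and is affine on the two remaining intervals. Put
$$Y(\tau)=2\sum_{i\ge0}\psi(\tau-\theta-iq).$$
Since $q\nmid\ell$, at most one term is nonzero, so $0\le Y\le2$. Moreover $Y(\tau+\theta)-Y(\tau-\theta)=2\psi(\tau)$.

On both blue sheets use the level $Y$. Match $\tau$ on a red sheet with $\tau'=\varphi(\tau)$ on its successor and with $\tau''=\varphi^{-1}(\tau)$ on its predecessor. Choose the red level $x(\tau)$ so that $E_{\rm in}=0$; it lies in the allowed range. Then
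$$E_{\rm out}=Y(\tau'')-Y(\tau')+2V(\tau)+K(\tau'-\tau-\theta)^2+K(\tau-\tau''-\theta)^2.$$
For $|\tau|\le L+1$ this equals $2V(\tau)-2\psi(\tau)\le0$. Otherwise it is at most $2-2KQ^2+2K\theta^2\le0$. Lemma 10 applies with $s_{i1}=s_{i2}$ and $t_{1j}=t_{2j}$, and gives $\mathrm d_F(f_\ell,g_q)\le r$.

*The case $\ell=Nq$.* Suppose $\mathrm d_F(f_\ell,g_q)\le r$, and take $h$ whose squared error is at most $r^2+\eta$. By Lemma 11, every meeting satisfies $E_{\rm in}\le3\eta$ or $E_{\rm out}\le3\eta$, according to its type. By the second part of that lemma and the directions of the levels, we also have the following.

> Whenever a line meets the successor of its sheet, it also meets the predecessor at a level that is no larger.

Start at a meeting of a line $\tau=\ell$ of $R_1$ with its successor, and apply this statement repeatedly, alternating between red and blue lines. We obtain red lines with coordinates $\tau_N=\ell,\tau_{N-1},\dots,\tau_0$. Line $i$ meets its successor at a blue point $(y'_i,\tau'_i)$ and its predecessor at a blue point $(y''_i,\tau''_i)$. These satisfy $\tau'_{i-1}=\tau''_i$ and $y'_{i-1}\le y''_i$.

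Put $\delta'_i=\tau'_i-\tau_i-\theta$ and $\delta''_i=\tau_i-\tau''_i-\theta$. Adding the two inequalities on line $i$ gives
$$2V(\tau_i)+K(\delta_i'^2+\delta_i''^2)\le y'_i-y''_i+6\eta.\tag{3}$$
Since $V\ge-KQ^2$, this implies $|\delta'_i|,|\delta''_i|\le2Q$. Also $\tau_i-\tau_{i-1}=q+\delta''_i+\delta'_{i-1}$. Hence $|\tau_i|\le\ell+5QN\le L$ for all $i$, and so $V(\tau_i)=\psi(\tau_i)\ge0$.

Summing (3) over $i$, the levels telescope, and we get
$$2\sum_i\psi(\tau_i)+K\sum_i(\delta_i'^2+\delta_i''^2)\le y'_N-y''_0+6\eta(N+1)\le3.$$
So each $|\delta'_i|$ and $|\delta''_i|$ is at most $\sqrt{3/K}$. As $\ell=Nq$, it follows that $|\tau_0|\le2N\sqrt{3/K}<1/16$. Then $\psi(\tau_0)\ge3/4$ and $\psi(\tau_N)=1$, so the left side is at least $7/2$. This contradiction proves (1). ∎

The Fréchet distance changes by at most the largest displacement of a vertex. After a slight increase of $r$, both lower bounds therefore survive small perturbations. In particular, they hold for shapes without self-intersections when $d\ge2p+1$.

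## 9 Implications

**Range counting and density estimation.** Let $\nu=O(dk\,n^8\log n)$. From any finite set of surfaces, draw a random sample of size $O(\varepsilon^{-2}(\nu+\log(1/\delta)))$. With probability $1-\delta$, it estimates the fraction of surfaces in every Fréchet ball up to an additive error $\varepsilon$ [16]. By [14], the same sample approximates the kernel density estimate for the kernel $\exp(-\mathrm d_F^2)$ at all queries of complexity at most $k$. For solids no such bound exists. If a sample contains at most half of a shattered set, some ball contains all the remaining shapes and none of the sample.

**Classification.** By [4], Fréchet balls of surfaces can be learned from polynomially many labeled examples, and $\Omega(km)$ examples are necessary. Fréchet balls of solids cannot be learned, in the distribution-free sense, from any bounded number of examples. Hausdorff balls need only logarithmically many examples in $m$, in every fixed intrinsic dimension.

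**Models of computation.** A class whose membership test takes a bounded number of arithmetic operations and comparisons has finite VC dimension [12]. So by Theorem 13, no algorithm using these operations decides $\mathrm d_F(f,g)\le r$ for solids in $\mathbb R^3$ in a number of steps bounded by any function of $k$ and $m$. By Lemma 1, no finite list of polynomial predicates decides it either. The method of predicates thus reaches exactly as far as surfaces.

## References

1. I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. *Trans. AMS*, 2006.
2. H. Alt, M. Buchin. Can we compute the similarity between surfaces? *Discrete Comput. Geom.*, 2010.
3. S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM*, 1996.
4. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM*, 1989.
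5. F. Brüning, S.-W. Cheng, A. Driemel, H. Huang. Solving proximity problems for polygonal shapes via polynomials. arXiv:2308.05998.
6. K. Buchin, T. Ophelders, B. Speckmann. Computing the Fréchet distance between real-valued surfaces. *SODA*, 2017.
7. S.-W. Cheng, H. Huang. Solving Fréchet distance problems by algebraic geometric methods. *SODA*, 2024.
8. A. Driemel, A. Nusser, J. M. Phillips, I. Psarros. The VC dimension of metric balls under Fréchet and Hausdorff distances. arXiv:1903.03211.
9. J. Erickson, A. Nayyeri. Tracing compressed curves in triangulated surfaces. *Discrete Comput. Geom.*, 2013.
10. M. Floater. One-to-one piecewise linear mappings over triangulations. *Math. Comp.*, 2003.
11. M. Godau. *On the complexity of measuring the similarity between geometric objects in higher dimensions.* PhD thesis, FU Berlin, 1998.
12. P. Goldberg, M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning*, 1995.
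13. S. Hensel, P. Przytycki, R. Webb. 1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs. *J. Eur. Math. Soc.*, 2015.
14. S. Joshi, R. V. Kommaraju, J. M. Phillips, S. Venkatasubramanian. Comparing distributions and shapes using the kernel distance. *SoCG*, 2011.
15. J. Kratochvíl, J. Matoušek. String graphs requiring exponential representations. *J. Combin. Theory B*, 1991.
16. Y. Li, P. Long, A. Srinivasan. Improved bounds on the sample complexity of learning. *J. Comput. Syst. Sci.*, 2001.
17. A. Nayyeri, H. Xu. On computing the Fréchet distance between surfaces. *SoCG*, 2016.
18. A. Nayyeri, H. Xu. On the decidability of the Fréchet distance between surfaces. *SODA*, 2018.
19. E. Neumann. On the computability of the Fréchet distance of surfaces in the bit-model of real computation. arXiv:1711.02161.
20. R. Pollack, M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris*, 1993.
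21. G. Rauzy. Échanges d'intervalles et transformations induites. *Acta Arith.*, 1979.
22. M. Schaefer, D. Štefankovič. Decidability of string graphs. *J. Comput. Syst. Sci.*, 2004.
23. W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.*, 1963.
24. V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.*, 1971.
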